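\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{statement}[Theorem]{}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\CO{{\mathcal{O}}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Ext{\mathrm{Ext}}
\def\Id{\mathrm{Id}}
\def\op{\mathrm{op}}
\def\tenA{\otimes_A}
\def\tenB{\otimes_B}
\def\tenO{\otimes_{\mathcal{O}}}

\title{A short proof of the stable invariance\\ of integrable derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Linckelmann proved that stable equivalences of Morita type between
symmetric algebras over a complete discrete valuation ring preserve the
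integrable classes in Hochschild cohomology of degree one. We derive
this from Nakayama's lemma and the fact that exact functors preserve
fibre products. The argument works for all algebras which are free of
finite rank over the base ring, with no selfinjectivity or separability
assumption and no condition on the centres.
\end{abstract}

\section{Introduction}

Fix a complete discrete valuation ring $\CO$, of equal or unequal
characteristic, a generator $\pi$ of its maximal ideal, and a positive
integer $r$. The $\CO$-algebras $A$ and $B$ below are always nonzero and
free of finite rank over $\CO$. Modules are finitely generated, and
$\CO$ acts centrally on bimodules. A bar denotes reduction modulo
$\pi^r$, so that $\bar A=A/\pi^rA$.

Let $\Aut_r(A)$ be the group of $\CO$-algebra automorphisms $\alpha$ of
$A$ with $\bar\alpha=\Id$. If we write $\alpha=\Id+\pi^r\mu$, then
$\mu(ab)=a\mu(b)+\mu(a)\alpha(b)$ for all $a,b\in A$. Hence $\bar\mu$ is
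a derivation of $\bar A$, and we denote its class in $HH^1(\bar A)$ by
$[\alpha]$. Computing modulo $\pi^{2r}$ gives
$[\alpha\alpha']=[\alpha]+[\alpha']$. The classes $[\alpha]$ therefore
form a subgroup $HH^1_A(\bar A)$ of $HH^1(\bar A)$, the group of
{\it integrable} classes. This is Linckelmann's version \cite{Lin} of a
notion studied by Gerstenhaber \cite{Ger} for rings of power series,
where its Morita invariance is due to Farkas, Geiss and Marcos
\cite{FGM}.

An $A$-$B$-bimodule $M$ and a $B$-$A$-bimodule $N$, both projective on
either side, induce a {\it stable equivalence of Morita type} in the
sense of Brou\'e \cite{Broue} if there are bimodule isomorphisms
$$M\tenB N\cong A\oplus P,\qquad N\tenA M\cong B\oplus Q$$
in which $P$ and $Q$ are projective bimodules.

\begin{Theorem}\label{main}
Suppose that $M$ and $N$ induce a stable equivalence of Morita type
between $A$ and $B$. Then $M\tenB-\tenB N$ induces an $\CO$-linear
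isomorphism $HH^1(\bar B)\cong HH^1(\bar A)$, and by restriction a group
isomorphism
$$HH^1_B(\bar B)\cong HH^1_A(\bar A).$$
These two groups are thus isomorphic whenever $A$ and $B$ are Morita
equivalent, or are symmetric and derived equivalent.
\end{Theorem}

Linckelmann's theorem \cite[Theorem 1.1]{Lin} is the case in which $A$
and $B$ are symmetric with separable semisimple quotients, the maps
$Z(A)\to Z(\bar A)$ and $Z(B)\to Z(\bar B)$ are surjective, and $N$ is
the $\CO$-dual of $M$. It is phrased there in terms of isomorphisms in
relatively $\CO$-stable categories, and Remark \ref{definitions} covers
that formulation.

The proof in \cite{Lin} goes through outer automorphism groups. It first
matches automorphisms $\alpha$ and $\beta$ by an isomorphism
${}_{\alpha^{-1}}M\cong M_\beta$, using the theorem from \cite{Lin96}
that a stable equivalence of Morita type which preserves simple modules
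comes from a Morita equivalence. It then corrects this isomorphism so
that it is the identity modulo $\pi^r$, using stable centres and a
lifting property of selfinjective algebras. Finally it compares
Bockstein homomorphisms, computed on the bar resolution.

We need no isomorphism between twists of $M$. Given $\beta$, we lift $P$
into $M_\beta\tenB N$ and pass to the quotient. By Nakayama's lemma this
quotient is a twisted bimodule $A_\alpha$ (Lemma \ref{quotient}). The
quotient map has the right reduction by construction, and a single
morphism of extensions then shows that $[\beta]$ is sent to $[\alpha]$
(Proposition \ref{compare}). We never have to split the quotient map,
which is why no injectivity is required. The stable invariance of the
groups $\Out_r(A)$ from \cite[Theorem 5.1]{Lin} plays no part in the
proof; we recover it afterwards in \S\ref{outSection}.

\begin{Remark}
Transporting twisted bimodules and using the rigidity of projective
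summands is the method by which Rouquier \cite{Rou} proved the stable
invariance of the identity component of the outer automorphism group of
a selfinjective algebra. Lifting projective summands is also a familiar
device in the deformation theory of modules; see \cite{Ble,BV}. Briggs
and Rubio y Degrassi \cite{BR} showed that over a field the invariance
of integrable classes extends to their Lie structure, relying on
\cite{Lin} in the stable case. For finite-dimensional algebras over a
field $k$ and integrability over $k[[t]]$, Pan \cite[Theorem 7.7]{Pan}
has removed the selfinjectivity assumption. His proof discards the
semisimple factors and passes to a reduced pair of bimodules, for which
$P$ and $Q$ are injective as well as projective, in order to split them
off in deformations. Working with a quotient makes these reductions
unnecessary, and it applies to arbitrary $\CO$.
\end{Remark}

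\begin{Notation}
If $U$ is a bimodule on which $A$ acts from the right and $\alpha$ is an
automorphism of $A$, then $U_\alpha$ stands for $U$ with the new right
action $u\cdot a=u\alpha(a)$. Left twists ${}_\alpha U$ are defined in
the same way. For $\alpha\in\Aut_r(A)$ twisting does not affect the
reduction; in particular $\overline{A_\alpha}=\bar A$.
\end{Notation}

\section{Background material}\label{background}

We use Nakayama's lemma in the following form, which is clear from the
determinant.

\begin{statement}\label{nak}
A linear map between free $\CO$-modules of finite rank is bijective if
its reduction modulo $\pi^r$ is bijective.
\end{statement}

As usual, $HH^1(\bar A)$ is identified with $\Ext^1(\bar A,\bar A)$,
formed in the category of $\bar A$-bimodules. An extension
$0\to\bar A\to E\to\bar A\to0$ corresponds to the class of the
derivation $a\mapsto ea-ae$, where $e\in E$ is any preimage of $1$. We
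write $g\zeta$ and $\zeta f$ for the pushout and pullback of an
extension class $\zeta$ along homomorphisms $g$ and $f$. We recall from
\cite[Ch.~III, \S1]{Mac}:

\begin{statement}\label{ext}
If there is a morphism from an extension with class $\zeta$ to one with
class $\zeta'$, given by $g$ on the left terms and by $f$ on the right
terms, then $g\zeta=\zeta'f$.
\end{statement}

A bimodule endomorphism $z$ of $\bar A$ is left multiplication by a
central element, and so it extends to an endomorphism of any extension
of bimodules. Thus $z\zeta=\zeta z$ for all $\zeta\in HH^1(\bar A)$.

From now on $M$ and $N$ are as in Theorem \ref{main}, and we set
$$F=M\tenB-\tenB N,\qquad G=N\tenA-\tenA M.$$
These functors are exact and $\CO$-linear, so they commute with
reduction modulo $\pi^r$. Identify $F(B)=A\oplus P$ and
$G(A)=B\oplus Q$, with projections $p:F(B)\to A$, $q:G(A)\to B$ and
inclusions $i:A\to F(B)$, $j:B\to G(A)$. The $\CO$-linear maps induced
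by $F$ and $G$ on Hochschild cohomology are
\begin{align*}
T&:HH^1(\bar B)\to HH^1(\bar A), & T(\zeta)&=\bar p\,F(\zeta)\,\bar\imath,\\
S&:HH^1(\bar A)\to HH^1(\bar B), & S(\eta)&=\bar q\,G(\eta)\,\bar\jmath.
\end{align*}
The stable invariance of $HH^1$ is known; see \cite[\S3]{Pan}, which
uses the same decomposition of $GF$ as the proof below.

\begin{Lemma}\label{inverse}
The maps $T$ and $S$ are inverse to each other.
\end{Lemma}

\begin{proof}
We have $ST(\zeta)=u\,GF(\zeta)\,v$, where $u=\bar q\,G(\bar p)$ and
$v=G(\bar\imath)\,\bar\jmath$ satisfy $uv=\Id$. Moreover,
$$GF\cong(B\oplus Q)\tenB-\tenB(B\oplus Q)\cong\Id\oplus H$$
for an exact functor $H$ such that $H(B)=Q\oplus Q\oplus(Q\tenB Q)$ is a
projective bimodule. Hence $\Ext^1(H(\bar B),-)$ vanishes on
$\bar B$-bimodules. Let $u_1,u_2$ and $v_1,v_2$ be the components of $u$
and $v$ with respect to $GF(\bar B)\cong\bar B\oplus H(\bar B)$. Then
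$H(\zeta)=0$ and $\zeta u_2=0$, so that
$$ST(\zeta)=u_1\zeta v_1=\zeta u_1v_1=\zeta(u_1v_1+u_2v_2)=\zeta.$$
By symmetry $TS=\Id$.
\end{proof}

In particular $T=S^{-1}$ does not depend on the chosen decomposition of
$F(B)$.

\section{Integrable derivations and fibre products}

For $\alpha\in\Aut_r(A)$ consider the fibre product of bimodules
$$E(\alpha)=\{(x,y)\in A_\alpha\oplus A\mid\bar x=\bar y\}.$$
The map $x\mapsto(\pi^rx,0)$ and the second projection give an
$\CO$-split exact sequence
$$0\longrightarrow A_\alpha\longrightarrow E(\alpha)\longrightarrow A
\longrightarrow0.$$
A version of this construction modulo $\pi^{2r}$ occurs in
\cite[Proposition 4.2]{Lin}. If $\alpha=\Id+\pi^r\mu$, then the element
$e=(1,1)$ satisfies $ea-ae=(\pi^r\mu(a),0)$, and this is the image of
$\mu(a)\in A_\alpha$. Hence:

\begin{statement}\label{class}
The reduction of the above sequence modulo $\pi^r$ has class $[\alpha]$.
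\end{statement}

For $\beta\in\Aut_r(B)$, the bimodules $F(B_\beta)$ and $F(B)$ have the
same reduction $F(\bar B)=\bar A\oplus\bar P$. This gives a meaning to
the condition $\bar\rho=\bar p$ below.

\begin{Proposition}\label{compare}
Let $\alpha\in\Aut_r(A)$ and $\beta\in\Aut_r(B)$. If there is a bimodule
homomorphism $\rho:F(B_\beta)\to A_\alpha$ with $\bar\rho=\bar p$, then
$T([\beta])=[\alpha]$.
\end{Proposition}

\begin{proof}
The exact functor $F$ preserves fibre products, so
$$F(E(\beta))=\{(x,y)\in F(B_\beta)\oplus F(B)\mid\bar x=\bar y\}.$$
Since $\bar\rho=\bar p$, the map $\rho\oplus p$ sends this bimodule into
$E(\alpha)$. We obtain a commutative diagram
$$\xymatrix{
0\ar[r]&F(B_\beta)\ar[r]\ar[d]_{\rho}
&F(E(\beta))\ar[r]\ar[d]^{\rho\oplus p}&F(B)\ar[r]\ar[d]^{p}&0\\
0\ar[r]&A_\alpha\ar[r]&E(\alpha)\ar[r]&A\ar[r]&0}$$
in which each row consists of the map $x\mapsto(\pi^rx,0)$ and the
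second projection. Reduce it modulo $\pi^r$. By \ref{class} the rows
become extensions with classes $F([\beta])$ and $[\alpha]$, so
\ref{ext} gives $\bar p\,F([\beta])=[\alpha]\,\bar p$. Pulling back
along $\bar\imath$ yields $T([\beta])=[\alpha]$.
\end{proof}

\section{Integrable derivations and stable equivalences}

\begin{Lemma}\label{quotient}
For every $\beta\in\Aut_r(B)$ there are $\alpha\in\Aut_r(A)$ and a
bimodule homomorphism $\rho:F(B_\beta)\to A_\alpha$ with
$\bar\rho=\bar p$.
\end{Lemma}

\begin{proof}
Set $Y=F(B_\beta)$, so that $\bar Y=\bar A\oplus\bar P$. As $F$ is
exact, multiplication by $\pi$ is injective on $Y$, and so $Y$ is
$\CO$-free. Since $P$ is projective, the map
$P\to\bar P\subseteq\bar Y$ lifts to a bimodule homomorphism
$f:P\to Y$. Choose $y\in Y$ lifting $(1,0)\in\bar A\oplus\bar P$. The
homomorphism of left $A$-modules
$$A\oplus P\longrightarrow Y,\qquad(a,x)\longmapsto ay+f(x)$$
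reduces to the identity, and is therefore bijective by \ref{nak}.

Thus the bimodule $Y/f(P)$ is free as a left $A$-module on the image of
$y$. Its right action is then given by
$$ya\equiv\alpha(a)y\pmod{f(P)}$$
for a unique $\CO$-algebra endomorphism $\alpha$ of $A$. Reading this
congruence in $\bar Y/\bar P=\bar A$ gives $\bar\alpha=\Id$, so
$\alpha\in\Aut_r(A)$ by \ref{nak}. The quotient map
$\rho:Y\to Y/f(P)\cong A_\alpha$ sends $ay+f(x)$ to $a$, and hence
$\bar\rho=\bar p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{quotient} and Proposition \ref{compare}, $T$ maps
$HH^1_B(\bar B)$ into $HH^1_A(\bar A)$. By symmetry, $S$ maps
$HH^1_A(\bar A)$ into $HH^1_B(\bar B)$. The two maps are mutually
inverse by Lemma \ref{inverse}, which proves the first assertion. A
Morita equivalence is the case $P=0$, $Q=0$. For the derived case we
quote, as does \cite{Lin}, Rickard's theorem that derived equivalent
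symmetric algebras are stably equivalent of Morita type
(\cite[5.5]{Ric}; see \cite[\S5]{Broue} for algebras over $\CO$).
\end{proof}

\begin{Remark}\label{definitions}
In \cite[\S1]{Lin} it is only required that $M\tenB N\cong A$ and
$N\tenA M\cong B$ in the relatively $\CO$-stable categories of
bimodules. We check that Theorem \ref{main} covers this case.

A map from a relatively $\CO$-projective bimodule to an $\CO$-free
$A$-bimodule $V$ lifts along the $\CO$-split surjection
$A\tenO V\tenO A\to V$, whose source is projective. So we are given maps
$p:F(B)\to A$ and $i:A\to F(B)$ which are mutually inverse modulo maps
factoring through projective bimodules, and $T$ is defined by the same
formula as before. Put
$$M'=M\oplus(A\tenO B),\qquad N'=N\oplus(B\tenO A).$$
Then $M'\tenB N'=F(B)\oplus R$, where $R$ is projective and has
$A\tenO A$ as a direct summand. Choose a surjection $s:R\to A$ and write
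$\Id-pi=sw$ with $w:A\to R$. The map $(p,s):F(B)\oplus R\to A$ has a
section with components $i$ and $w$. It is also a stable isomorphism, so
its kernel is projective. The same reasoning applies to $N'\tenA M'$,
and hence Theorem \ref{main} holds for $M'$ and $N'$. Since $\bar R$ is
projective, $M'\tenB-\tenB N'$ sends $\zeta\in HH^1(\bar B)$ to
$F(\zeta)\oplus0$. The map it induces is therefore again $T$.
\end{Remark}

\section{On outer automorphism groups}\label{outSection}

Write $\Out_r(A)$ for the image of $\Aut_r(A)$ in the outer automorphism
group of $A$. Lemma \ref{quotient} also gives the remaining assertions
of \cite[Theorem 5.1]{Lin}, without the assumptions made there on
$A/\pi A$ and $B/\pi B$. Here we use the Krull--Schmidt theorem, which
holds because $\CO$ is complete.

\begin{Theorem}\label{out}
The relation ${}_{\alpha^{-1}}M\cong M_\beta$ between
$\alpha\in\Aut_r(A)$ and $\beta\in\Aut_r(B)$ defines a group isomorphism
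$\Out_r(A)\cong\Out_r(B)$. If $Z(A)\to Z(\bar A)$ and
$Z(B)\to Z(\bar B)$ are surjective, then $\alpha\mapsto[\alpha]$ and
$\beta\mapsto[\beta]$ induce the vertical maps in a commutative diagram
$$\xymatrix{
\Out_r(A)\ar[rr]^{\cong}\ar[d]&&\Out_r(B)\ar[d]\\
HH^1_A(\bar A)\ar[rr]^{S}_{\cong}&&HH^1_B(\bar B)}$$
\end{Theorem}

\begin{proof}
A projective bimodule is isomorphic to each of its twists by
automorphisms which reduce to the identity. Indeed, the identity map of
the common reduction lifts by projectivity, and \ref{nak} applies.

Let $\beta$, $\alpha$, $\rho$ be as in Lemma \ref{quotient}. We show
that ${}_{\alpha^{-1}}M\cong M_\beta$. The composite
$$\gamma:M_\beta\xrightarrow{\Id\otimes j}M_\beta\tenB N\tenA M
\xrightarrow{\rho\otimes\Id}A_\alpha\tenA M\cong{}_{\alpha^{-1}}M$$
has the same reduction as the endomorphism
$c=(p\otimes\Id)(\Id\otimes j)$ of $M$. Since $M\tenB Q$ and $P\tenA M$
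are projective, $c$ is a stable isomorphism. Write $M=L\oplus R$, where
$R$ is projective and $L$ has no nonzero projective summand. The
endomorphisms of $L$ which factor through a projective bimodule lie in
the radical of its endomorphism ring, so the component $L\to L$ of $c$
is invertible. By \ref{nak}, so is the component
$L_\beta\to{}_{\alpha^{-1}}L$ of $\gamma$. As
$R_\beta\cong R\cong{}_{\alpha^{-1}}R$, the claim follows.

Our relation says that ${}_\alpha M_\beta\cong M$. It therefore defines
a subgroup $\Gamma$ of $\Out_r(A)\times\Out_r(B)$, the stabiliser of the
isomorphism class of $M$. We have just seen that $\Gamma\to\Out_r(B)$ is
surjective. If ${}_\alpha M\cong M$, then tensoring with $N$ gives
${}_\alpha A\oplus{}_\alpha P\cong A\oplus P$. Cancelling
${}_\alpha P\cong P$ leaves ${}_\alpha A\cong A$, which means that
$\alpha$ is inner. Thus $\Gamma\to\Out_r(B)$ is bijective. Viewing $M$
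as a $B^\op$-$A^\op$-bimodule shows that $\Gamma\to\Out_r(A)$ is
bijective too. This proves the first assertion.

Suppose that the maps on centres are surjective, and that
$\alpha\in\Aut_r(A)$ is conjugation by a unit $u$. Then $\bar u$ is
central. Dividing $u$ by a central lift of $\bar u$, we may assume that
$u=1+\pi^rd$. Now $[\alpha]$ is the class of $a\mapsto\bar da-a\bar d$,
which is zero. The same holds for $B$, so the vertical maps are defined.
The pairs $(\alpha,\beta)$ from Lemma \ref{quotient} represent all
elements of $\Gamma$, and they satisfy $S([\alpha])=[\beta]$ by
Proposition \ref{compare} and Lemma \ref{inverse}. Hence the diagram
commutes.
\end{proof}

\begin{Example}
Without the condition on centres, $[\alpha]$ need not depend only on the
outer class of $\alpha$, even if $A$ is symmetric. Take
$\CO=\mathbb{Z}_2$, $\pi=2$, $r=1$, and let $A$ have basis $1,x,y,xy$
with $x^2=y^2=-1$ and $xy=-yx$. The coefficient of $1$ is a symmetrising
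form, and $\bar A$ is commutative. Conjugation by $x$ lies in
$\Aut_1(A)$ and sends $y$ to $y-2y$. The associated derivation sends
$\bar y$ to $\bar y$, so it is not inner. For this algebra the vertical
map in Theorem \ref{out} does not exist, but Theorem \ref{main} still
applies.
\end{Example}

\end{document}
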